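\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\mesh}{\operatorname{mesh}}
\newcommand{\cdim}{\operatorname{cdim}}
\newcommand{\Cdim}{\operatorname{Cdim}}
\newcommand{\di}{\partial_{\infty}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subset}

\begin{document}

\title{Dimensions of self-similar spaces via rounding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
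\maketitle

\begin{abstract}
We give a short proof of the theorem of Buyalo and Lebedeva that a metric
space locally similar to a compact space $Y$ has finite capacity dimension,
not exceeding $\dim Y$. Instead of gluing coverings, we compose discontinuous
maps close to the identity, and use that a map cannot increase the cardinality
of a set. The argument also gives their theorem on asymptotically similar
spaces. As an application, we obtain a direct proof of the formula
$\asdim G=\dim\di G+1$ for hyperbolic groups.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\la\ge1$ and $R>0$. A map $f$ of one metric space into another is
{\em $\la$-quasi-homothetic with coefficient $R$} if
$$R|zz'|/\la\le|f(z)f(z')|\le\la R|zz'|$$
for all $z$, $z'$. For $R=1$, this is a $\la$-bilipschitz embedding.

A space $Z$ is {\em locally similar} to $Y$ if there are $\la\ge1$ and
$\La_0\in(0,1]$ such that, for all large $R$, each subset of $Z$ of diameter
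$\le\La_0/R$ admits a $\la$-quasi-homothetic map into $Y$ with coefficient
$R$. (In \cite{BL}, $\La_0=\min\{1,\diam Y/\la\}$. It is understood there that
$\diam Y>0$, since for $\La_0=0$ the condition is void.) Our main purpose is
a simple proof of the following theorem of Buyalo and Lebedeva
\cite[Theorem~1.1]{BL} on the capacity dimension $\cdim$.

\begin{thm}\label{thm:main}
Let $Y$ be a compact metric space. Every metric space $Z$ locally similar to
$Y$ satisfies $\cdim Z<\infty$ and $\cdim Z\le\dim Y$.
\end{thm}

\begin{cor}\label{cor:selfsim}
If a compact metric space $Z$ is locally similar to itself, then
$\cdim Z=\dim Z<\infty$.
\end{cor}

There is a large scale counterpart. A space $X$ is {\em asymptotically
similar} to $Y$ if there are $\la$, $\La_0\ge1$ such that, for all large $R$,
each subset of $X$ of diameter $\le R/\La_0$ is isometric to a subset of
$f(Y)$ for some $\la$-quasi-homothetic map $f:Y\to X$ with coefficient $R$.
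The next result is \cite[Theorem~1.3]{BL}.

\begin{thm}\label{thm:main2}
Let $Y$ be a compact metric space. Every metric space $X$ asymptotically
similar to $Y$ satisfies $\asdim X=\dim Y<\infty$.
\end{thm}

The proof of Theorem~\ref{thm:main} in \cite{BL}, see also
\cite[Chapter~12]{BS}, covers $Z$ by charts of finitely many colors and pulls
back a covering of $Y$ to each chart, using a much finer covering for each
successive color. We keep this idea. The work then lies in merging the
resulting families without raising the multiplicity. In \cite{BL}, this is
done by a union lemma, which shrinks the members of one covering and attaches
to them members of another, and by an induction that follows the meshes and
Lebesgue numbers of the partial coverings. Related results of Le Donne and
Rajala \cite{LR} also rely on an iterated union lemma.

Our proof has no merging step. For each color we take a discontinuous map of
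$Z$ into itself, which moves points only slightly and sends each small subset
of a chart of that color to at most $\dim Y+1$ points. We compose these maps,
starting with the finest. Any sufficiently small set is reduced to at most
$\dim Y+1$ points by one of the factors, and the later factors cannot increase
its cardinality. So the fibers of the composition form the required covering,
up to thickening. This gives Proposition~\ref{pro:round}, from which both
theorems follow by rescaling. No result of dimension theory is used.

The use of composition is the new point; we know of no earlier proof along
these lines. The other ingredients are known. Testing a covering on sets of
small diameter is standard, see \cite{LS} and \cite[Proposition~3.2]{Bu}.
The coloring of a net goes back to \cite[Lemma~2.4]{As}, see also
\cite[Lemma~2.3]{LS}. The word ``rounding'' is taken from \cite{VW}, where
the correspondence between such maps and partitions is studied in $\R^d$.

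The best known application of Theorem~\ref{thm:main} is the following formula,
conjectured by Gromov \cite{Gr} and proved in \cite{BL}.

\begin{thm}\label{thm:group}
If $G$ is a hyperbolic group, then $\asdim G=\dim\di G+1$.
\end{thm}

For the upper bound, \cite{BL} invokes the main theorem of \cite{Bu},
$\asdim G\le\cdim\di G+1$. Metaftsis and Tselekidis \cite{MT} recently derived
this inequality from the asymptotic Hurewicz theorem \cite{BD}; they quote
\cite{BL} for the equality $\cdim\di G=\dim\di G$. We need neither of these
two theorems, because composing two further maps suffices. As in \cite{BL},
the result holds for all cobounded, proper, geodesic hyperbolic spaces, see
Theorem~\ref{thm:asdim}. We do not revisit the applications in \cite{BL} to
embeddings and to Pontryagin surfaces.

\section{Preliminaries}

We write $|zz'|$ for the distance in a metric space $Z$, $B_r(z)$ for the open
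ball, and $cZ$ for $Z$ with all distances multiplied by $c>0$. The cardinality
of a set $S$ is $\#S$.

For an open covering $\cU$ of $Z$, let $\mesh(\cU)$ be the supremum of the
diameters of its members, $m(\cU)$ its multiplicity, that is, the largest
number of members with a common point, and
$$L(\cU)=\inf_{z\in Z}\,\sup_{U\in\cU}\dist(z,Z\sm U)$$
its Lebesgue number. If $Z$ is compact, then $L(\cU)>0$.

\subsection{Definitions of the dimensions}

Each of the following dimensions is the least $n$ for which $Z$ has open
coverings $\cU$ with $m(\cU)\le n+1$ and the indicated property. If there is
no such $n$, the dimension is infinite.
\begin{itemize}
\item The topological dimension $\dim Z$, for compact $Z$: $\mesh(\cU)$ is
arbitrarily small.
\item The asymptotic dimension $\asdim Z$: $\mesh(\cU)<\infty$ and $L(\cU)$ is
arbitrarily large.
\item The capacity dimension $\cdim Z$: for some $\de>0$ and every
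sufficiently small $\tau>0$, one can achieve $\mesh(\cU)\le\tau$ and
$L(\cU)\ge\de\tau$.
\item The asymptotic capacity dimension $\Cdim Z$: the same, for every
sufficiently large $\tau$.
\end{itemize}
Thus $\asdim Z\le\Cdim Z$, and $\dim Z\le\cdim Z$ for compact $Z$.

\section{Auxiliary facts}

A {\em labeling} of a metric space $Z$ is an arbitrary map $p$ from $Z$ to a
set. We let $\mesh(p)$ be the supremum of the diameters of its fibers, and put
$$m_s(p)=\sup\{\#p(S):\ S\sub Z,\ \diam S\le s\},\qquad s>0.$$

\begin{lem}\label{lem:label}
(1) If $\cU$ is an open covering with $L(\cU)>s$, then there is a labeling $p$
with $\mesh(p)\le\mesh(\cU)$ and $m_s(p)\le m(\cU)$.

(2) If $p$ is a labeling and $s>0$, then there is an open covering $\cU$ with
$\mesh(\cU)\le\mesh(p)+s$, $m(\cU)\le m_s(p)$ and $L(\cU)\ge s/2$.
\end{lem}

\begin{proof}
(1) Label $z$ by a member of $\cU$ containing the closed $s$-ball around $z$.
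The fiber over $U$ lies in $U$. If $\diam S\le s$, then every member of $p(S)$
contains $S$.

(2) Take the open $s/2$-neighborhoods of the fibers. If $z$ lies in $k$ of
them, then $B_{s/2}(z)$ meets at least $k$ fibers.
\end{proof}

A {\em rounding} associated with a labeling $q$ sends each fiber of $q$ to one
chosen point of that fiber. It has the same fibers as $q$ and moves points by
at most $\mesh(q)$. Note that a map $Z\to Z$ which moves points by at most
$\ep$ has mesh at most $2\ep$ and increases diameters by at most $2\ep$.

We call $Z$ {\em $\mu$-modeled} on $Y$ if each subset of $Z$ of diameter
$\le8$ admits a $\mu$-bilipschitz embedding into $Y$.

\begin{lem}\label{lem:net}
Let $Z$ be $\mu$-modeled on a compact space $Y$, and let $N<\infty$ be the
largest number of points in $Y$ with mutual distances $\ge1/\mu$. Then there
is a set $V=V_1\cup\dots\cup V_N\sub Z$ such that the balls $B_1(v)$,
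$v\in V$, cover $Z$, and for each color $a$ the balls $B_2(v)$, $v\in V_a$,
are disjoint.
\end{lem}

\begin{proof}
Let $V\sub Z$ be a maximal set with mutual distances $\ge1$. By maximality,
the balls $B_1(v)$ cover $Z$. Each ball $B_4(v)$ has a $\mu$-bilipschitz
embedding into $Y$, so it contains at most $N-1$ points of $V$ other than $v$.
Well-order $V$, and give each $v$ the first color in $\{1,\dots,N\}$ not taken
by an earlier point in $B_4(v)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{pro}\label{pro:round}
For every compact metric space $Y$ and every $\mu\ge1$, there are a (finite)
integer $n\le\dim Y$ and $s\in(0,1]$ such that every space $Z$ which is
$\mu$-modeled on $Y$ has a labeling $p$ with
$$\mesh(p)\le2\quad\text{and}\quad m_s(p)\le n+1.$$
\end{pro}

\begin{proof}
Take $N$ and $V$ from Lemma~\ref{lem:net}. If $\dim Y=\infty$, label each $z$
by a point $v\in V$ with $|zv|<1$. A set of diameter $\le1$ lies in $B_2(v)$
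for each of its labels $v$, so these labels have distinct colors. Thus $n=N-1$
and $s=1$ will do.

Now let $n=\dim Y<\infty$. Put $s_0=1$. By Lemma~\ref{lem:label}(1), we can
choose successively for $a=1,\dots,N$ a labeling $q_a$ of $Y$ and a number
$s_a\in(0,s_{a-1}/3]$ with
$$\mesh(q_a)\le\frac{s_{a-1}}{3\mu},\qquad m_{\mu s_a}(q_a)\le n+1.$$
The number $s=s_N$ does not depend on $Z$.

For $v\in V$, fix a $\mu$-bilipschitz embedding $f_v:B_2(v)\to Y$. Define
$p_a:Z\to Z$ to be a rounding associated with $q_a\circ f_v$ on each of the
disjoint balls $B_2(v)$, $v\in V_a$, and the identity elsewhere. Then
\begin{itemize}
\item[(i)] $p_a$ moves points by at most $s_{a-1}/3\le3^{-a}$;
\item[(ii)] for $v\in V_a$, the map $p_a$ sends each subset of $B_2(v)$ of
diameter $\le s_a$ to at most $n+1$ points.
\end{itemize}
We put
$$p=p_1\circ p_2\circ\dots\circ p_N.$$
By (i), $p$ moves points by less than $1/2$, so $\mesh(p)\le1$.

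Let $S\sub Z$ be nonempty with $\diam S\le s$. Consider its successive images
$S_N=S$, $S_{a-1}=p_a(S_a)$, ending with $S_0=p(S)$. Since
$s_a+2s_{a-1}/3\le s_{a-1}$, property (i) gives $\diam S_a\le s_a$ for
every $a$. The set $S$ meets some ball $B_1(v)$; let $a$ be the color of $v$.
By (i), every point of $S_a$ is within $1+s+1/2<2$ of $v$. Hence
$\#S_{a-1}\le n+1$ by (ii). As $p(S)$ is an image of $S_{a-1}$, we get
$\#p(S)\le n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For small $\tau>0$, apply local similarity with $R=3\La_0/(8\tau)$. It says
that each subset of $(3/\tau)Z$ of diameter $\le8$ has a
$\la$-quasi-homothetic map into $Y$ with coefficient $\La_0/8$. So $(3/\tau)Z$
is $\mu$-modeled on $Y$ with $\mu=8\la/\La_0$. Proposition~\ref{pro:round} and
Lemma~\ref{lem:label}(2) give an open covering $\cU$ for which, in the
original metric of $Z$,
\begin{equation}\label{eq:cover}
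m(\cU)\le n+1,\qquad\mesh(\cU)\le\tau,\qquad L(\cU)\ge s\tau/6.
\end{equation}
Here $n$ and $s$ are independent of $\tau$. Thus $\cdim Z\le n$, where $n$ is
finite and $n\le\dim Y$.
\end{proof}

Corollary~\ref{cor:selfsim} follows by taking $Y=Z$, since $\dim Z\le\cdim Z$.

\section{Proof of Theorem~\ref{thm:main2}}

For large $\tau$, apply asymptotic similarity with $R=8\La_0\tau/3$. Inverting
the maps $f$ on their images, we see that $(3/\tau)X$ is $\mu$-modeled on $Y$
with $\mu=8\la\La_0$. So $X$ has coverings satisfying (\ref{eq:cover}) for all
large $\tau$, and
$$\asdim X\le\Cdim X\le n\le\dim Y$$
with $n$ finite.

For the converse we argue as in \cite{BL}. Fix an open covering $\cU$ of $X$
of finite mesh and multiplicity $\le\asdim X+1$. Its preimage under a
$\la$-quasi-homothetic map $Y\to X$ with coefficient $R$ is an open covering
of $Y$ with no larger multiplicity and with mesh $\le\la\mesh(\cU)/R$. Letting
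$R\to\infty$ gives $\dim Y\le\asdim X$. Therefore
$\asdim X=\Cdim X=\dim Y<\infty$.
\qed

\section{Applications}

\subsection{The boundary of a cobounded hyperbolic space}

Let $X$ be an unbounded, proper, geodesic, Gromov hyperbolic space with a base
point $o$. We assume that $X$ is {\em cobounded}: for some $\rho>0$, every
point can be moved into $B_\rho(o)$ by an isometry of $X$. Put $|x|=|ox|$,
$(x|y)_w=\frac12(|xw|+|yw|-|xy|)$ and $Z=\di X$.

We use the following standard facts, see \cite[Chapters~1, 2]{BS}. The Gromov
product extends to $X\cup Z$, and it can be computed, up to a uniformly
bounded error, along any sequences representing the boundary points. For some
$\de\ge0$, the {\em $\de$-inequality}
$$(x|y)_w\ge\min\{(x|z)_w,(z|y)_w\}-\de$$
holds for all $w\in X$ and $x$, $y$, $z\in X\cup Z$. Each $\xi\in Z$ is the
end of a unit speed geodesic ray from $o$; we fix one and denote it by
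$t\mapsto\xi(t)$. There exist {\em visual} metrics on $Z$, that is, metrics
comparable to $b^{-(\xi|\eta)_o}$ for some $b>1$, and they make $Z$ compact.

We fix any visual metric and scale it so that $\diam Z\le1$. We write
$u\doteq v$ if $|u-v|$ is bounded by a constant depending only on the data
above. The next proposition and its proof are essentially
\cite[Proposition~6.2]{BL}.

\begin{pro}\label{pro:boundary}
There is $\la\ge1$ such that for every $\tau\in(0,1]$, each $A\sub Z$ with
$\diam A\le\tau$ admits a $\la$-quasi-homothetic map into $Z$ with coefficient
$1/\tau$.
\end{pro}

\begin{proof}
Write $\tau=b^{-t}$, pick $\xi_0\in A$ and put $w=\xi_0(t)$. For $\xi\in A$,
both $(\xi|\xi_0)_o$ and $(\xi_0|w)_o$ are at least $t$ minus a constant,
while $(\xi|w)_o\le|w|=t$. By the $\de$-inequality, $(\xi|w)_o\doteq t$.
Passing to the boundary in the identity
$$(x|y)_w=(x|y)_o+|w|-(x|w)_o-(y|w)_o,$$
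we get $(\xi|\eta)_w\doteq(\xi|\eta)_o-t$ for distinct $\xi$, $\eta\in A$.
An isometry $g$ with $|g(w)|<\rho$ then satisfies
$(g\xi|g\eta)_o\doteq(\xi|\eta)_o-t$, so it induces the required map.
\end{proof}

Together with Corollary~\ref{cor:selfsim}, this gives

\begin{cor}\label{cor:boundary}
For any visual metric, $\cdim\di X=\dim\di X<\infty$.\qed
\end{cor}

\subsection{The asymptotic dimension of a hyperbolic space}

\begin{thm}\label{thm:asdim}
If $X$ is a cobounded, proper, geodesic hyperbolic space, then
$\asdim X=\dim\di X+1$.
\end{thm}

Theorem~\ref{thm:group} is the case of a Cayley graph. For bounded $X$ both
sides vanish, as $\dim\emptyset=-1$, so we keep the setting above. Let
$Y=Z\times[0,1]$ with the maximum metric, and let $n=\dim Y$. By a classical
theorem \cite{Mo}, also used in \cite{BL}, every nonempty compact metric space
$Z$ satisfies $\dim(Z\times[0,1])=\dim Z+1$. Thus $1\le n<\infty$ by
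Corollary~\ref{cor:boundary}, and we have to show that $\asdim X=n$.

We first record the usual polar coordinates on $X$. Call $\xi\in Z$ a
{\em direction} of $x\in X$ if $(x|\xi)_o\ge|x|-C_0$. The constant $C_0$ is
fixed so large that $\xi$ is always a direction of $\xi(t)$ and that the first
assertion below holds. We put $\log_b^+u=\log_b\max\{1,u\}$.

\begin{lem}\label{lem:polar}
Every $x\in X$ has a direction $\xi_x$. There is $C\ge0$ such that if $\xi$,
$\eta$ are directions of $x$, $y$ and $|x|\le|y|$, then $|xy|$ differs by at
most $C$ from
$$|y|-|x|+2\log_b^+\bigl(b^{|x|}\,|\xi\eta|\bigr).$$
\end{lem}

\begin{proof}
Move the midpoints of longer and longer segments into $B_\rho(o)$. By
properness, a subsequence converges to a geodesic line. Hence, by
coboundedness, every $x$ lies within $2\rho$ of some geodesic line. Its ends
satisfy $(\xi_+|\xi_-)_x\le2\rho$, so by the $\de$-inequality one of them,
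$\xi$, has $(o|\xi)_x\le2\rho+\de$. Since $(x|\xi)_o+(o|\xi)_x\doteq|x|$, the
first assertion holds for large $C_0$.

For the second, the $\de$-inequality gives
\begin{align*}
(x|y)_o&\ge\min\{|x|-C_0,\,(\xi|\eta)_o\}-2\de,\\
(\xi|\eta)_o&\ge\min\{|x|-C_0,\,(x|y)_o\}-2\de.
\end{align*}
As $(x|y)_o\le|x|$, it follows that $(x|y)_o\doteq\min\{|x|,(\xi|\eta)_o\}$.
Substitute this into $|xy|=|y|-|x|+2\bigl(|x|-(x|y)_o\bigr)$.
\end{proof}

\begin{lem}\label{lem:annuli}
There is $\si>0$ with the following property. For all $r$, $L>0$ there is
$D=D(r,L)$ such that each annulus
$$A_k=\{x\in X:\ kL\le|x|<(k+2)L\},\qquad k\in\Z,$$
has a labeling with mesh $\le D$ and $m_r\le n+1$, on every fiber of which
$|x|$ varies by at most $r/\si$.
\end{lem}

\begin{proof}
For $\tau$, $T>0$, let $W$ be the space $Z\times\R$ with the metric
$$\max\{|\xi\eta|/\tau,\ |t-u|/T\}.$$
We claim that $W$ has a labeling $q$ with $\mesh(q)\le1$ and
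$m_\si(q)\le n+1$, where $\si\in(0,1)$ is independent of $\tau$ and $T$. If
$\tau\le1$, then by Proposition~\ref{pro:boundary} each subset of $W$ of
diameter $\le1$ has a $\la$-bilipschitz embedding into $Y$ of the form
$(\xi,t)\mapsto(f(\xi),(t-t_0)/T)$. So $8W$ is $8\la$-modeled on $Y$, and
Proposition~\ref{pro:round} gives the claim with $\si=s/8$. If $\tau>1$, take
$q(\xi,t)=\lfloor t/T\rfloor$, for which $m_\si(q)\le2\le n+1$.

Now choose $\tau=b^{r+C-kL}/\si$ and $T=r/\si$, and label $x\in A_k$ by
$q(\xi_x,|x|)$. Let $x$, $y\in A_k$ with $|x|\le|y|$. If $|xy|\le r$, then
$|y|-|x|\le\si T$, and $|\xi_x\xi_y|\le\si\tau$ by Lemma~\ref{lem:polar}.
Therefore $m_r\le n+1$. If $x$ and $y$ have the same label, then
$|y|-|x|\le r/\si$ and $b^{|x|}|\xi_x\xi_y|\le b^{2L+r+C}/\si$. So
Lemma~\ref{lem:polar} bounds $|xy|$ independently of $k$.
\end{proof}

In the upper bound below, we treat odd annuli first and even annuli at a
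larger scale, as in the proof of a Hurewicz-type theorem in \cite{JL}, but
composition again takes the place of merging coverings. The lower bound is the
known argument, see \cite[Proposition~6.5]{BL} and \cite[Lemma~6]{MT}.

\begin{proof}[Proof of Theorem~\ref{thm:asdim}]
Given $r>0$, put $L=r+2r/\si$ and $r'=r+2D(r,L)$. The annuli $A_k$ with odd
$k$ partition $X$, and so do those with even $k$. Define $p_1:X\to X$ on each
odd annulus as a rounding associated with the labeling of
Lemma~\ref{lem:annuli} for $r$, $L$. Define $p_2$ in the same way on the even
annuli, for $r'$, $L$. The map $p=p_2\circ p_1$ moves points by a bounded
distance, so $\mesh(p)<\infty$.

Let $\diam S\le r$. On $S\cup p_1(S)$ the function $|x|$ varies by at most
$L$, so this set lies in some $A_k$. If $k$ is odd, then $\#p_1(S)\le n+1$.
If $k$ is even, then $\#p_2(p_1(S))\le n+1$, because $\diam p_1(S)\le r'$.
In both cases $\#p(S)\le n+1$. Since $r$ is arbitrary,
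Lemma~\ref{lem:label}(2) gives $\asdim X\le n$.

Conversely, by Lemma~\ref{lem:label}(1), $X$ has a labeling $q$ with
$\mesh(q)=M<\infty$ and $m_{C+1}(q)\le\asdim X+1$. For $T>0$, label $Y$ by
$$q_T(\xi,u)=q\bigl(\xi(T+Tu)\bigr),$$
and put $s=\min\{1/T,b^{-2T}\}$. By Lemma~\ref{lem:polar}, the map
$(\xi,u)\mapsto\xi(T+Tu)$ takes sets of diameter $\le s$ to sets of diameter
$\le C+1$, so $m_s(q_T)\le\asdim X+1$. The same lemma shows that
$$\mesh(q_T)\le\max\{(M+C)/T,\ b^{M+C-T}\}.$$
Both $\mesh(q_T)$ and $s$ tend to $0$ as $T\to\infty$. By
Lemma~\ref{lem:label}(2), $n=\dim Y\le\asdim X$.
\end{proof}

\end{document}
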